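# On light baryons and the convergence of their diquark expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainbow-ladder calculations find similar baryon masses from the covariant three-quark equation and from its quark-diquark reduction. We turn this observation into a convergence theorem, assuming only properties of the quark propagator and of the two-quark equation. We first determine the essential spectrum of the three-quark kernel. It reaches the eigenvalue one at $3/2$ times the lightest diquark mass, which is below the Roper. A momentum routing that follows the time ordering of the quarks removes this obstruction up to the sum of the quark and diquark mass scales. In that range a sequence of finite quark-diquark equations reproduces every three-quark level and no others, for all spins and parities, and the leading mass error has a closed form. For the infrared part of the interaction we continue the exact equation past the contour limit at which excited states are usually extrapolated, and show that simple masses converge faster than any power of the basis size.

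## I. Introduction

The excited states of the nucleon test which degrees of freedom QCD uses to build a baryon. An old question is whether three quarks are needed, or whether a quark and a diquark suffice. Pointlike diquarks remove levels from the spectrum, but the situation is less obvious for diquarks that are extended and constantly exchange their constituents [1,2].

Dyson-Schwinger and Bethe-Salpeter equations (BSEs) allow both descriptions to be derived from one interaction. The quark-diquark equation [3,4] and the covariant three-quark equation [5] were compared in this way by Eichmann, Fischer and Sanchis-Alepuz [6]. They obtained $1.45(5)$ GeV for the Roper from three quarks and $1.50(9)$ GeV from a quark and a diquark. For the first excited $\Delta$ they found $1.49(6)$ and $1.73(12)$ GeV. They concluded that the two approaches essentially agree, and left open whether this extends to other channels and higher states. Recent work has compared the two approaches for light-front densities [7] and carried the quark-diquark calculation to more than 200 light, strange and charmed states [8].

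To our knowledge the agreement has remained a numerical observation, with no control of the diquark truncation. Excited states pose a further difficulty. In Ref. [6], singularities restrict the quark-diquark calculation to masses below about $1.35$ GeV for isospin $1/2$ and $1.55$ GeV for isospin $3/2$. Heavier states are found by extrapolating eigenvalue curves.

Here we go beyond these results in three ways:

1. We find exactly where the usual three-quark equation ceases to have isolated solutions, and we construct a formulation with a larger range.
2. We prove that finite diquark expansions converge to it, and we give their leading error. This includes the Maris-Tandy interaction [9] with its ultraviolet tail and its long-range Landau-gauge part.
3. For the Gaussian part of that interaction we replace extrapolation by an exact continuation, over a range that can include the Roper.

Several ingredients have a history. Faddeev's rearrangement [10], the non-compactness of disconnected kernels [11], the description of a continuum by subsystems [12] and separable expansions [13] come from nonrelativistic theory. Covariant three-body equations have been treated with separable forces [14], and rigorously in weakly coupled two-dimensional models [15]. Exponential weights go back to Refs. [16,17], and contour deformations are established in functional calculations [18]. It is also known that few-body amplitudes develop two-body poles [1,8]. The main new device here is the time-ordered routing of Sec. III B. We report no numerical calculations, and all input values are quoted from the literature.

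Section II sets up the equations and the assumptions. Section III contains the results and their proofs, and Sec. IV our conclusions. The operator estimates are collected in the appendix.

## II. Three-quark kernel vs. diquark expansion

We work in Euclidean space with $P=iM\hat e$, $\hat e=(0,0,0,1)$, and write $x_j=(\mathbf x_j,\tau_j)$ for the quark positions. With the centre-of-mass factor removed, the amplitude $\Gamma$ depends on eight relative coordinates. The quark momenta are $p_j=k_j+P/3$, where $k_j=-i\partial_j$ and $\sum_jk_j=0$. The equation of Ref. [6] reads

$$
\Gamma=\mathbf K(M)\,\Gamma,\qquad \mathbf K=K_1+K_2+K_3,\qquad K_1=v(x_2-x_3)\,S(p_2)\,S(p_3), \tag{1}
$$

and cyclically. Here $S$ is the dressed quark propagator and $v$ is the Fourier transform of

$$
V(k)\propto\frac{\alpha(k^2)}{k^2}\Big(\delta^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)\gamma^\mu\otimes\gamma^\nu . \tag{2}
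$$

The Maris-Tandy coupling is $\alpha=\pi\eta^7(k^2/\Lambda^2)^2e^{-k^2/\omega^2}+\alpha_{\rm UV}$, with $\omega=\Lambda/\eta$. The term $\alpha_{\rm UV}$ is smooth, vanishes like $k^2$ at the origin and falls like $1/\ln k^2$. We call the first term alone the *Gaussian interaction* [19].

Colour is factored out, so physical amplitudes are totally symmetric. We fix the total isospin. Let $\mathcal P$ be the sum of the two cyclic permutations. Then $\mathbf K=(1+\mathcal P)K_1$ on physical amplitudes, and the Faddeev component $\Gamma_1=K_1\Gamma$ is symmetric under $2\leftrightarrow3$. Inverses and spectra of $K_1$ always refer to functions with this symmetry and isospin.

**Input.** Set $\langle k\rangle=(1+k^2)^{1/2}$ in GeV units and let

$$
\mathcal D(m)=\{z:\ |\mathrm{Im}\sqrt z|\le m\}.
$$

This is the parabolic region that $Q^2$ covers when $\mathbf Q$ is real and $\mathrm{Im}\,Q_4=m$. We use three properties.

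**(A)** The propagator $S(p)=-i\gamma\cdot p\,\sigma_v(p^2)+\sigma_s(p^2)$ is analytic for $|\mathrm{Im}\,p|<m_P$. On every smaller tube, $\|S(p)\|\le C/\langle\mathrm{Re}\,p\rangle$.

**(B)** The interaction $v$ is smooth for $x\ne0$, and $x^2v(x)\to0$ both for $x\to0$ and for $x\to\infty$. We write $\|v\|_*=\sup_x x^2\|v(x)\|$.

**(C)** Let $\lambda_n(Q^2)$ be the nonzero eigenvalues of the two-quark kernel in the allowed isospin channels. By Poincaré covariance they depend on the pair momentum $Q$ only through $Q^2$. There is a diquark of spin $0$ or $1$ with mass $m_d\in(m_P,2m_P)$, and $\lambda_n(z)\neq1$ for $|\mathrm{Im}\sqrt z|<m_d$.

Property (B) is proved in the appendix. Properties (A) and (C) are assumptions on the one- and two-body solutions, and they underlie the contour limits of Ref. [6] as well. The values given there are $m_P\approx0.55$ GeV, with $m_d\approx0.8$ GeV for nucleons and $m_d\approx1.0$ GeV for $\Delta$ baryons.

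**Momentum routings.** For a real function $f$ of the relative times, define the Hilbert space $\mathcal H_f$ by

$$
\|\Gamma\|_f=\big\|e^{f(\tau)}(E_1E_2E_3)^{-1/2}\,\Gamma\big\|_{L^2},\qquad E_j=\langle\mathbf k_j\rangle . \tag{3}
$$

The $E_j$ contain only spatial momenta and therefore commute with $f$. A linear weight $f=s\cdot\tau$ with $\sum_js_j=0$ is a choice of momentum routing, since conjugation with $e^{s\cdot\tau}$ gives $\mathrm{Im}\,p_{j4}=\mathrm{Re}\,M/3+s_j$. We denote this space by $\mathcal H_s$. The usual symmetric routing is $\mathcal H_0$.

On functions with bounded support in the relative times, Cauchy's theorem shows that $K_i$ does not depend on $s$. These functions are dense in every $\mathcal H_f$, and we define all operators by continuity from them.

**Diquark expansion.** Suppose that $v=ab$, with a radial scalar function $a$ and a matrix function $b$. For the Gaussian interaction we take $a=e^{-\omega^2x^2/8}$, so that $b$ is a polynomial times $a$. In the general case, $b$ is $v$ times a smooth radial cutoff that removes $|x|\lesssim1/R$ and $|x|\gtrsim R$, and $a\in C_c^\infty$ equals one on the support of $b$.

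Let $\Pi_N$ project onto the levels $\le N$ of a four-dimensional harmonic oscillator, with all Dirac and flavour indices retained. The interaction $v_N=a\,\Pi_Nb$ is covariant and separable. It defines operators $K_{i,N}$ and $\mathbf K_N$ through Eq. (1).

Take an orthonormal basis $e_\alpha$ of the exchange-symmetric functions in the range of $\Pi_N$, and define the diquark amplitudes

$$
f_\alpha(q)=\int d^4x\,e^{-iq\cdot x}a\,e_\alpha,\qquad \bar f_\alpha(q)=\int d^4x\,e^{iq\cdot x}e_\alpha^\dagger\, b .
$$

They are entire and decrease rapidly in $\mathrm{Re}\,q$ at bounded $\mathrm{Im}\,q$. With $\int_q=\int d^4q/(2\pi)^4$, the diquark propagator is the matrix

$$
D_N=(1-A_N)^{-1},\qquad A_N(Q)_{\alpha\beta}=\int_q\bar f_\alpha(q)\,\big[S(\tfrac Q2+q)\otimes S(\tfrac Q2-q)\big]\,f_\beta(q). \tag{4}
$$

The quark-diquark equation of order $N$ is

$$
\begin{aligned}
\Phi(p)&=\int_{p'}Z_N(p,p')\,D_N(P-p')\,\Phi(p'),\\
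Z_N(p,p')_{\alpha\beta}&=2\,\bar f_\alpha(q)\,\big[S(p')\otimes S(P-p-p')\big]\,\hat\pi\,f_\beta(q').
\end{aligned} \tag{5}
$$

Here $p$ and $p'$ are spectator momenta, $q=p'+(p-P)/2$ and $q'=(P-p')/2-p$. The matrix $\hat\pi$ permutes the Dirac-flavour indices cyclically. Equation (5) has the familiar quark-exchange form, but it requires no off-shell ansatz.

**Tools.** An operator is Fredholm if its kernel and cokernel are finite-dimensional. The essential spectrum of $\mathbf K$ is the set of $\lambda$ for which $\lambda-\mathbf K$ is not Fredholm. For an analytic Fredholm family $T(M)$, we call a point where $T$ is not invertible a *mass*, whether or not it is real. We use three standard facts [20,21].

- **(F1)** The operators $1-XY$ and $1-YX$ are invertible, or Fredholm, together. They have the same masses with the same multiplicities.
- **(F2)** If an analytic Fredholm family on a connected domain is invertible at one point, its masses are isolated and have finite multiplicity.
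- **(F3)** If two such families satisfy $\|T^{-1}(\tilde T-T)\|<1$ on a circle, they have equally many masses inside it, counted with multiplicity.

Let $\mathfrak B_i$ be the class of operators that conserve the spectator momentum $k_i$ and whose two-quark parts are compact, norm-continuous in $k_i$ and vanish as $k_i\to\infty$. For $B\in\mathfrak B_i$ and $\lambda\neq0$, the operator $\lambda-B$ is invertible exactly when $\lambda$ is not an eigenvalue at any $k_i$. The inverse then lies in $\lambda^{-1}+\mathfrak B_i$.

**Lemma 1.** *Let $|\mathrm{Re}\,M/3+s_j|<m_P$ for all $j$. Then, on $\mathcal H_s$:*

*(a) $K_i$ is analytic in $M$, and $\|K_i\|\le C\|v\|_*$ for any measurable $v$.*

*(b) $K_i\in\mathfrak B_i$.*

*(c) For $i\ne j$, the product $K_iK_j$ is compact and tends to zero in norm as $|\mathrm{Im}\,M|\to\infty$.*

*(d) If $R$ grows slowly enough with $N$, then $\|K_i-K_{i,N}\|\to0$ locally uniformly in $M$ and $s$.*

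The proof is given in the appendix.

## III. Results

### A. Symmetric routing

We begin with the three-quark equation as it is usually posed.

**Theorem 1.** *For $0\le M<3m_P$, the nonzero essential spectrum of $\mathbf K(M)$ on the physical amplitudes in $\mathcal H_0$ is*

$$
\{\lambda_n(z):\ z\in\mathcal D(2M/3)\}. \tag{6}
$$

*Thus $1-\mathbf K(M)$ is Fredholm for $M<\frac32m_d$. For $\frac32m_d<M<3m_P$ it fails to be Fredholm in every $J^P$ channel.*

*Proof.* By (F1) we may study $\lambda-K_1(1+\mathcal P)$. The pair momentum has $\mathrm{Im}\,Q_4=2M/3$, so by Lemma 1(b) the set (6) is the nonzero spectrum of $K_1$. For $\lambda\ne0$ outside this set,

$$
\lambda-K_1(1+\mathcal P)=(\lambda-K_1)(1-F_\lambda),\qquad F_\lambda=(\lambda-K_1)^{-1}K_1\mathcal P . \tag{7}
$$

The square of $F_\lambda$ contains the factor $K_1\mathcal PK_1$. Up to permutations this is a sum of $K_1K_2$ and $K_1K_3$, so $F_\lambda^2$ is compact. Since $(1-F_\lambda)(1+F_\lambda)=1-F_\lambda^2$, the operator (7) is Fredholm.

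Conversely, let $\lambda$ be a two-quark eigenvalue at spectator momentum $k$. Multiply its eigenvector by normalised wave packets that shrink to $k$. The resulting unit vectors $\psi_n$ tend weakly to zero and satisfy $(K_1-\lambda)\psi_n\to0$. Compactness gives

$$
K_1\mathcal P\psi_n=\lambda^{-1}K_1\mathcal PK_1\psi_n+o(1)\to0 .
$$

Hence $[\lambda-K_1(1+\mathcal P)]\psi_n\to0$, which excludes the Fredholm property.

For $M>\frac32m_d$, choose $k_4=0$ and $\mathbf k^2=(2M/3)^2-m_d^2>0$, which puts the diquark on shell. Its helicity is $0$ or $\pm1$, so it can be combined with the spectator to total helicity $\pm\frac12$. Localise only $|\mathbf k|$ and $k_4$, and use the Wigner function $D^J_{m,\pm1/2}$ for the direction of $\mathbf k$. This gives such a sequence for each $J$. Parity reverses the helicity, so neither parity projection vanishes. ∎

The functions $\lambda_n(z)$ are analytic away from isolated points. They are not constant, by (F2) and the decay of the kernel at large $Q$. For $M>0$ the set (6) therefore fills two-dimensional regions of the complex plane. This suggests an origin for the complex pairs that hindered the three-body eigenvalue search in Ref. [6]: a grid would represent such a continuum by many discrete points. The complex eigenvalues of two-body equations [22] are a separate phenomenon.

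With the diquark masses quoted above, $\frac32m_d$ is about $1.2$ GeV for nucleons and $1.5$ GeV for $\Delta$ baryons. At the three-body Roper mass of Ref. [6], the value $\lambda=1$ thus lies in the essential spectrum. The three-body mass of the excited $\Delta$, $1.49(6)$ GeV, coincides with the onset of the continuum and lies well below its quark-diquark counterpart. This does not show that either number is wrong, but both should be checked in a formulation without this continuum.

### B. Time-ordered routing

The three pair momenta add up to $2P$. In any constant routing, some pair therefore carries at least $2M/3$. We avoid this restriction with the weight

$$
w(\tau)=\delta\,(\tau_1+\tau_2+\tau_3-3\tau_{\rm med}),\qquad \delta=\tfrac13(2m_P-m_d), \tag{8}
$$

where $\tau_{\rm med}$ is the median of the three times. This weight is invariant under permutations, spatial rotations and parity.

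Put $y=\mathrm{Re}\,M/3+\delta$. In each time ordering, the earliest and the latest quark carry imaginary momentum $y$, and the middle one carries $\mathrm{Re}\,M-2y$. Whenever two quarks are adjacent in time, one of them is the middle one. Each pair then carries $\mathrm{Re}\,M-y$ in the region where it interacts. For $0<\mathrm{Re}\,M<m_P+m_d$, Eq. (8) and $m_P<m_d<2m_P$ give

$$
|y|<m_P,\qquad|\mathrm{Re}\,M-2y|<m_P,\qquad|\mathrm{Re}\,M-y|<m_d . \tag{9}
$$

The proofs of Theorems 2 and 3 use only Eq. (9) and $\delta\ge0$.

The propagators connect different time orderings, so it is not evident that $\mathbf K$ is bounded on $\mathcal H_w$. Define three constant routings by $s^{(j)}\cdot\tau=\delta(\tau_1+\tau_2+\tau_3-3\tau_j)$.

**Lemma 2.** *If $X$ is bounded on the three spaces $\mathcal H_{s^{(j)}}$, then $\|X\|_w\le6\max_j\|X\|_{s^{(j)}}$. If it is compact on all three, it is compact on $\mathcal H_w$.*

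*Proof.* Let $1_\sigma$ be the indicator functions of the six time orderings, and consider a block $1_\sigma X1_{\sigma'}$. There are only three quarks, so the two earliest in $\sigma$ and the two latest in $\sigma'$ have a member $j$ in common. The difference

$$
w-s^{(j)}\cdot\tau=3\delta\,(\tau_j-\tau_{\rm med})
$$

is then $\le0$ on $\sigma$ and $\ge0$ on $\sigma'$. Hence $1_{\sigma'}:\mathcal H_w\to\mathcal H_{s^{(j)}}$ and $1_\sigma:\mathcal H_{s^{(j)}}\to\mathcal H_w$ are contractions. The block has norm at most $\|X\|_{s^{(j)}}$ and inherits compactness. The norm of a $6\times6$ block matrix is at most six times that of its largest block. ∎

By Eq. (9), Lemma 1 applies to each $s^{(j)}$. Its parts (a), (c) and (d) therefore also hold on $\mathcal H_w$.

**Theorem 2.** *On the physical amplitudes in $\mathcal H_w$, the family $1-\mathbf K(M)$ is analytic and Fredholm throughout the strip $0<\mathrm{Re}\,M<m_P+m_d$. Each compact subset of the strip contains finitely many masses, counted over all $J^P$. Equation (1) is equivalent to*

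$$
\Gamma_1=F\,\Gamma_1,\qquad F=(1-K_1)^{-1}K_1\mathcal P, \tag{10}
$$

*and $F^2$ is compact.*

*Proof.* The main step is to invert $1-K_1$ on $\mathcal H_w$. In the constant routing $\ell=\delta(1,-\frac12,-\frac12)$, the pair $(23)$ carries $\mathrm{Re}\,M-y$. By Eq. (9), assumption (C) and Lemma 1(b), the operator $1-K_1$ is invertible on $\mathcal H_\ell$.

Let $\chi$ be the indicator function of the slab $|\tau_2-\tau_3|\le T$, and put $K'=(1-\chi)K_1$. By (B), $\|(1-\chi)v\|_*\to0$ as $T\to\infty$. We can thus fix $T$ so that $\|K'\|<1$ on both $\mathcal H_w$ and $\mathcal H_\ell$. On either space,

$$
1-K_1=(1-Y)(1-K'),\qquad Y=\chi K_1\sum_{n\ge0}K'^{\,n}.
$$

Since $Y=\chi Y$, (F1) shows that $1-K_1$ is invertible exactly when $1-\chi Y\chi$ is invertible on functions supported in the slab.

The median always lies between $\tau_2$ and $\tau_3$, so

$$
|w-\ell\cdot\tau|\le\tfrac32\,\delta\,|\tau_2-\tau_3| . \tag{11}
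$$

On the slab the two norms are equivalent, and $\chi Y\chi$ is given by the same series in both. Invertibility on $\mathcal H_\ell$ therefore implies invertibility on $\mathcal H_w$.

Equation (7) with $\lambda=1$ now gives Eq. (10), the compactness of $F^2$ and the Fredholm property.

A change of $\mathrm{Im}\,M$ can be absorbed in the real spectator momentum. This amounts to multiplying by a phase in the relative times, which is unitary on $\mathcal H_w$. The norm of $(1-K_1)^{-1}$ is thus independent of $\mathrm{Im}\,M$. Lemma 1(c) then gives $\|F^2\|<1$ at large $|\mathrm{Im}\,M|$. There $1-\mathbf K$ is invertible, and (F2) completes the proof. ∎

The gluon momentum stays real throughout this argument. That is essential for the Maris-Tandy kernel, which is not analytic at $k=0$.

### C. Convergence of the diquark expansion

We can now compare the two frameworks.

**Theorem 3.** *Take a closed disc in the strip of Theorem 2 with no mass on its boundary. Let $\epsilon_N$ be the maximum of $\|\mathbf K-\mathbf K_N\|_w$ on the disc.*

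*(i) One has $\epsilon_N\to0$. For large $N$, Eq. (5) on the contour $\mathrm{Im}\,p_4=y$ has a Hilbert-Schmidt kernel. In every $J^P$ channel it has the same number of masses in the disc as Eq. (1), counted with multiplicity.*

*(ii) Let $M_*$ be a mass in the disc that is simple at fixed quantum numbers, and let $M_N$ be its approximation. Let $\Gamma_N$ and $\bar\Gamma_N$ be right and left null vectors of $1-\mathbf K_N(M_N)$. Then*

$$
M_*=M_N+\frac{\langle\bar\Gamma_N,\,[1-\mathbf K(M_N)]\,\Gamma_N\rangle}{\langle\bar\Gamma_N,\,\partial_M\mathbf K_N(M_N)\,\Gamma_N\rangle}+O(\epsilon_N^2). \tag{12}
$$

*(iii) For $\mathrm{Re}\,M<\frac32m_d$, the masses on $\mathcal H_w$ coincide with those on $\mathcal H_0$.*

*Proof.* (i) Lemmas 1(d) and 2 give $\epsilon_N\to0$. By (F3), the families $1-\mathbf K$ and $1-\mathbf K_N$ have equally many masses in the disc once $\epsilon_N\|(1-\mathbf K)^{-1}\|<1$ on its boundary. This condition covers all channels at once.

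It remains to identify the separable problem with Eq. (5). Factorise $K_{1,N}=\iota\rho$, where

$$
\iota\varphi=\sum_\alpha a\,e_\alpha\,\varphi_\alpha,\qquad(\rho\Gamma)_\alpha=\int d^4x\;e_\alpha^\dagger\,b\,S(p_2)S(p_3)\Gamma .
$$

Here $x=x_2-x_3$, and the $\varphi_\alpha(p)$ are square integrable on $\mathrm{Im}\,p_4=y$.

Both maps are bounded. Indeed, $E_1\le2E_2E_3$ together with (A) and Lemma 2 gives $\|e^wS(p_2)S(p_3)\Gamma\|_{L^2}\le C\|\Gamma\|_w$. The decay of $a$ and $b$ absorbs the difference (11) between the weights $w$ and $\ell\cdot\tau$.

The product $\rho\iota$ is multiplication by $A_N(P-p)$. The two terms of $\rho\mathcal P\iota$ are equal by exchange symmetry. We evaluate the one with spectator 2 in the routing $s^{(3)}$, where $p_1=p$ and $p_2=p'$ both have imaginary part $y$. Changing the loop variable from $q$ to $p'$ gives $\rho\mathcal P\iota=Z_N$. By (F1), the masses of $1-\mathbf K_N$ are those of

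$$
1-\rho(1+\mathcal P)\iota=(1-Z_ND_N)(1-A_N).
$$

For large $N$ the last factor is invertible, because $1-K_{1,N}$ is. Finally, $\mathrm{Re}\,q$ and $\mathrm{Re}\,q'$ are linear coordinates on the space of pairs $(p,p')$. The kernel $Z_N$ decreases rapidly in both, so it is Hilbert-Schmidt.

(ii) On a small circle around $M_*$, the two inverses $(1-\mathbf K)^{-1}$ and $(1-\mathbf K_N)^{-1}$ differ by $O(\epsilon_N)$. Each has a single simple pole inside, with a residue of rank one. Integrating the difference against $1$ and against $M$ shows that the pole positions and the suitably normalised null vectors differ by $O(\epsilon_N)$. The denominator in Eq. (12) has a nonzero limit because $M_*$ is simple.

Let $\Gamma$ be the exact null vector. Then

$$
\langle\bar\Gamma_N,[1-\mathbf K(M_*)]\Gamma_N\rangle=\langle\bar\Gamma_N,[\mathbf K_N(M_N)-\mathbf K(M_*)](\Gamma_N-\Gamma)\rangle=O(\epsilon_N^2).
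$$

Expand the left side around $M_N$ and use $\partial_M(\mathbf K-\mathbf K_N)=O(\epsilon_N)$, which follows from Cauchy's estimate. This gives Eq. (12).

(iii) The operators $F_N=(1-K_{1,N})^{-1}K_{1,N}\mathcal P$ converge to $F$ in norm and have the same nonzero eigenvalues as $Z_ND_N$. The nonzero spectrum of $F$ consists of isolated eigenvalues of finite multiplicity, since $F^2$ is compact. These are therefore the limits of the eigenvalues of $Z_ND_N$.

The nonzero eigenvalues of a Hilbert-Schmidt kernel are fixed by the traces of its powers of order $n\ge2$ [23]. For $Z_ND_N$ these traces are absolutely convergent integrals of analytic functions. They do not change when the contour is moved through a region free of singularities.

The heights $y$ allowed by Eq. (9) form an interval. By Lemma 1(d), $D_N$ is regular on each compact subinterval for large $N$. For $\mathrm{Re}\,M<\frac32m_d$ the interval also contains the height that belongs to $\delta=0$. Hence $F$ has the same nonzero eigenvalues on $\mathcal H_w$ and on $\mathcal H_0$. ∎

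The discs may be arbitrarily small, so the expansion neither loses levels nor retains spurious ones. Equation (12) removes the leading truncation error with one application of the three-quark kernel, and no three-body eigenvalue search is needed.

### D. Beyond the contour limit

The bound $m_P+m_d$ is the contour limit of Ref. [6]. For a real quark pole it would be a threshold. The nearest singularities of the rainbow-ladder propagator are complex, however, and the spectator contour can pass between them.

To use this we introduce two more scales of the one- and two-body input:

- $m_R$ is such that $\sigma_v$ and $\sigma_s$ are analytic near the real interval $(-m_R^2,0]$.
- $m_C\le2m_P$ is such that all solutions of $\lambda_n(z)=1$ with $|\mathrm{Im}\sqrt z|<m_C$ are real.

Nothing is assumed about the type of the complex quark singularities. We set

$$
M_{\max}=\min\{\,m_P+m_C,\ \ m_d+m_R,\ \ m_P+\tfrac32m_d\,\}. \tag{13}
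$$

From now on we use the Gaussian interaction. On a contour $\mathcal C$ given by $p=k+ih(k_4)\hat e$, define $L=A+Z$ on square-integrable, exchange-symmetric functions $\varphi(p,x)$ by

$$
\begin{aligned}
(A\varphi)(p)&=b\,\big[S(\tfrac Q2-i\partial_x)\otimes S(\tfrac Q2+i\partial_x)\big]\,a\,\varphi(p),\qquad Q=P-p,\\
(Z\varphi)(p,x)&=2\,\Pi_+\,b(x)\int_{p'\in\mathcal C}e^{iq\cdot x}\big[S(p')\otimes S(P-p-p')\big]\,\hat\pi\int d^4x'\,e^{-iq'\cdot x'}a(x')\,\varphi(p',x').
\end{aligned} \tag{14}
$$

The projector $\Pi_+$ imposes exchange symmetry. The equation $\varphi=L\varphi$ is the quark-diquark equation with all channels retained. The matrix elements of $A$ and $Z$ between the $e_\alpha$ are $A_N$ and $Z_N$.

**Theorem 4.** *Let $m_P+m_d\le M_1<M_{\max}$. There are a contour $\mathcal C$ and a number $M_0<m_P+m_d$ such that the following holds in a complex neighbourhood of $[M_0,M_1]$.*

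*(i) The family $1-L(M)$ is analytic and Fredholm, with isolated masses.*

*(ii) The nonzero eigenvalues of $(1-A)^{-1}Z$ equal those of $F$ for $M_0\le M<m_P+m_d$, and thus continue them analytically.*

*(iii) The masses of Eq. (5) on $\mathcal C$ converge to those of $1-L$, with multiplicity. For a simple mass, $|M_N-M_*|\le C_rN^{-r}$ for every $r$.*

*Proof.* **The contour.** For small $\varepsilon>0$ put

$$
y_0=m_P-\varepsilon,\qquad H=M_1-m_d+\varepsilon,\qquad M_0=m_P+m_d-2\varepsilon .
$$

Take a smooth $h$ with $y_0\le h\le H$, $h(0)=H$, and $h=y_0$ for $|k_4|\ge\kappa$. Write $h_1=h(k_4)$ and $h_2=h(k_4')$. If $\varepsilon$ is small enough, Eq. (13) gives, for all $M\in[M_0,M_1]$,

$$
H<m_R,\qquad 0<M-h_1<m_C,\qquad|M-h_1-h_2|<m_P . \tag{15}
$$

The exchanged quark and the two quarks in $A$ therefore stay in the tube of assumption (A).

The spectator leaves that tube only for $|k_4|<\kappa$. There $\mathrm{Re}\,p^2\ge-H^2$ and $|\mathrm{Im}\,p^2|\le2\kappa H$. For small $\kappa$, the propagator is thus analytic on and under the bump of the contour. It keeps the bound in (A), because $p^2$ returns to $\mathcal D(y_0)$ at large $\mathbf k$.

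For the pair, $\mathrm{Im}\,Q^2=-2k_4(M-h_1)$. If $k_4\ne0$, then $Q^2$ is not real and is not a diquark pole, by the definition of $m_C$. If $k_4=0$, then $\mathrm{Im}\,Q_4=M-H<m_d$, and again there is no pole. The operator $A$ lies in $\mathfrak B_1$ by statement (P1) of the appendix, and by (F1) its two-quark eigenvalues are the $\lambda_n(Q^2)$. Hence $1-A$ is invertible on $[M_0,M_1]$, and so also in a complex neighbourhood.

**The exchange term.** Write $q=k'+k/2+iu\hat e$ and $q'=-k-k'/2+iu'\hat e$, where

$$
u=h_2+\tfrac12(h_1-M),\qquad u'=\tfrac12(M-h_2)-h_1
$$

are bounded. Expanding $e^{-ux_4}$ and $e^{u'x_4'}$ gives

$$
Z=\sum_{m,n\ge0}\frac{1}{m!\,n!}\;\Pi_+\,(x_4^mb)\;g_{mn}\;U\;(x_4^na). \tag{16}
$$

Here $U$ is the unitary cyclic permutation at real momenta, and $g_{mn}$ is the multiplication operator

$$
g_{mn}=2(-u)^mu'^{\,n}\Big(1+i\frac{dh_2}{dk_4'}\Big)\,S(p')\otimes S(P-p-p'),\qquad\|g_{mn}\|\le\frac{C^{m+n+1}}{\langle k'\rangle\langle k+k'\rangle}.
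$$

The Gaussians obey $\sup|x_4^na|,\ \sup\|x_4^nb\|\le C^{n+1}\sqrt{n!}$. The series therefore converges in norm and is analytic in $M$.

By (P1), each factor $(x_4^mb)g_{mn}$ lies in $\mathfrak B_1$. Every term in the square of $(1-A)^{-1}Z$ thus contains a product $BUB'$ with $B,B'\in\mathfrak B_1$, which is compact by (P3). This shows that $1-L$ is Fredholm. Applying (P2) term by term gives $\Pi_NL\to L$ in norm.

**Continuation.** It follows that the nonzero eigenvalues of $(1-A)^{-1}Z$ are the limits of those of $Z_ND_N$ on $\mathcal C$.

For $M_0\le M<m_P+m_d$, choose $y_1\in[y_0,m_P)$ with $M-y_1<m_d$. The contours $(1-t)h+ty_1$ with $0\le t\le1$ avoid all singularities, for the reasons just given. They end on a straight contour that satisfies Eq. (9). The trace argument of Theorem 3(iii) then proves (ii).

In particular, $1-L$ is invertible at some point, so (F2) gives (i). The convergence of the masses follows from (F3).

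**The rate.** Let $W^r$ be the space with weight $(1+k^2+q^2)^{r/2}$ in the real momenta. The permutation $U$ is bounded on $W^r$. Multiplication by $x_4^na$ or by $x^\beta x_4^nb$, for a fixed multi-index $\beta$, is a convolution with derivatives of a Gaussian. Its norm on $W^r$ is at most $C^{n+1}\sqrt{n!}$. The two propagators in $A$ and in $g_{mn}$ gain one power of the weight.

Hence $x^\beta L$ maps $W^r$ to $W^{r+1}$. A solution of $\varphi=L(M_*)\varphi$ therefore has $x^\beta\varphi\in W^r$ for all $\beta$ and $r$. It lies in the domain of every power of the oscillator Hamiltonian, so $\|(1-\Pi_N)\varphi\|=O(N^{-r})$.

Let $\bar\varphi_N$ be the left null vector of $1-\Pi_NL(M_N)$. As in Theorem 3(ii), it can be normalised to converge to the exact left null vector $\bar\varphi$. Then

$$
\langle\bar\varphi_N,(1-\Pi_N)\varphi\rangle=\langle\bar\varphi_N,\Pi_N[L(M_N)-L(M_*)]\varphi\rangle=(M_N-M_*)\big[\langle\bar\varphi,\partial_ML\,\varphi\rangle+o(1)\big].
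$$

For a simple mass the last bracket has a nonzero limit, which proves the rate. ∎

The same proof of the rate applies on a straight contour. It therefore also covers simple Gaussian masses below $m_P+m_d$.

To indicate the size of the gain, we use the quark poles found for the Gaussian interaction in Refs. [24,25]. The nearest pair lies at $p^2=(-0.259\pm0.196\,i)\ \mathrm{GeV}^2$, and the first real pole at $-0.738\ \mathrm{GeV}^2$. This gives $m_P\approx0.54$ GeV and $m_R\approx0.86$ GeV. The three mass ranges are then as follows.

| Formulation | Upper limit | $N$ [GeV] | $\Delta$ [GeV] |
|---|---|---|---|
| Symmetric routing | $\frac32m_d$ | 1.2 | 1.5 |
| Time-ordered routing | $m_P+m_d$ | 1.35 | 1.55 |
| Deformed contour (Gaussian) | $M_{\max}$ | 1.6 | 1.6 |

The last row is only indicative. It borrows $m_d$ from Ref. [6] and takes $m_C=2m_P$, which has to be checked in the two-quark equation. With these values, a Roper at $1.5$ GeV is within reach as soon as $m_C>0.96$ GeV.

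## IV. Conclusions

Under assumptions (A) and (C), the rainbow-ladder three-quark spectrum below $m_P+m_d$ is the limit of finite quark-diquark spectra. This holds in all spin-parity channels at once, including multiplicities, and Eq. (12) gives the leading truncation error. In this range the question raised in Ref. [6] has a definite answer: the spectrum cannot distinguish three quarks from a converged diquark expansion.

The usual symmetric routing has a smaller range, because a continuum reaches the eigenvalue one at $\frac32m_d$. The time-ordered routing moves this boundary to $m_P+m_d$. For the Gaussian interaction, a deformed spectator contour moves it further to $M_{\max}$, with no extrapolation and no residues of the quark propagator.

These results have limits. We have not derived (A) and (C) from the quark Dyson-Schwinger equation. The constants in our error estimates are not evaluated, so we do not bound the error of the particular four-diquark truncation of Ref. [6]. Its adjustment beyond rainbow-ladder is not covered either. Theorem 4 omits the ultraviolet term of the coupling and does not reach past $3m_P$. The natural next step is to solve Eq. (5) on the deformed contour for the Roper, and to test whether the excited $\Delta$ near $1.5$ GeV survives once the continuum has been moved away.

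## Appendix: Operator estimates

**Property (B).** The kernel (2) satisfies

$$
\|\partial^\beta V(k)\|\le C_\beta\,\theta(|k|)\,|k|^{-2-|\beta|},\qquad\theta(t)=\min\{t^2,\ 1/\ln(2+t^2)\}.
$$

Split $V$ smoothly into pieces supported at $|k|\sim2^j$, $j\in\mathbb Z$. Integration by parts bounds the Fourier transform of the $j$th piece by $C_n\theta(2^j)\,2^{2j}(1+2^j|x|)^{-n}$ for every $n$. Each derivative in $x$ costs a factor $2^j$, so $v$ is smooth for $x\neq0$. With $t_j=2^j|x|$,

$$
x^2\|v(x)\|\le C\sum_j\theta(2^j)\,\frac{t_j^2}{(1+t_j)^3}.
$$

The last factor decays geometrically away from $2^j\sim1/|x|$. Since $\theta$ is bounded and vanishes at zero and at infinity, (B) follows.

**The classes $\mathfrak B_i$.** We use the pair coordinate $x$, its conjugate momentum $q$ and the spectator momentum $k$. On unweighted $L^2$ the following statements hold.

**(P1)** *If $f(x)$ and $g(k,q)$ are continuous and vanish at infinity, then $f(x)g(k,q)\in\mathfrak B_1$.*

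For compactly supported $f$ and $g$, the operator at fixed $k$ has Hilbert-Schmidt norm at most $C\|f\|_2\|g(k,\cdot)\|_2$. It is continuous in $k$ and vanishes at large $k$. The general case follows by uniform approximation.

**(P2)** *One has $\|(1-\Pi_N)B\|\to0$ uniformly for $B$ in a compact subset of $\mathfrak B_1$.*

The two-quark parts of these operators form a relatively compact set of compact operators, and $\Pi_N\to1$ strongly.

**(P3)** *If $B\in\mathfrak B_i$ and $B'\in\mathfrak B_j$ with $i\ne j$, then $BB'$ is compact.*

Each factor is a norm limit of finite sums of terms $\phi(k)\,|\xi\rangle\langle\xi'|$, where $\phi$, $\xi$ and $\xi'$ are continuous with compact support in momentum space. In a product of two such terms, the two conserved spectator momenta fix all intermediate momenta. The product has a bounded kernel of compact support and is Hilbert-Schmidt.

**Proof of Lemma 1.** Conjugation with the weight in Eq. (3) turns $K_1$ into

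$$
\tilde K_1=\big[(E_2E_3)^{-1/2}\,v\,(E_2E_3)^{-1/2}\big]\,(E_2S_2)(E_3S_3),
$$

where $S_j=S\big(k_j+i(M/3+s_j)\hat e\big)$. The operators $E_jS_j$ are bounded by (A), and they are analytic in $M$ by Cauchy's estimate.

(a) The three-dimensional Hardy inequality gives $\||\mathbf x|^{-1}E_j^{-1}\|\le2$ for $j=2,3$. The operators $E_2$ and $E_3$ commute, so the three-lines theorem applied to $|\mathbf x|^{-1}E_2^{-z}E_3^{z-1}$ yields

$$
\big\||\mathbf x|^{-1}(E_2E_3)^{-1/2}\big\|\le2 .
$$

Since $\mathbf x^2\|v(x)\|\le\|v\|_*$, the bracket in $\tilde K_1$ has norm at most $4\|v\|_*$.

(b) By (B), the interaction with cutoff $R$ tends to $v$ in the norm $\|\cdot\|_*$. By (a) we may therefore take $v\in C_c^\infty$. Then

$$
\tilde K_1=(E_2E_3)^{-1/2}\,v(x)\,g,\qquad g=(E_2E_3)^{1/2}S_2S_3,\qquad\|g\|\le C\big(\langle k_2\rangle\langle k_3\rangle\big)^{-1/2}.
$$

Statement (P1) applies to $v(x)g$. The prefactor is bounded and norm-continuous in the spectator momentum.

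(c) Compactness follows from (b) and (P3). For the limit, absorb $\mathrm{Im}\,M$ in the real momenta, which then add up to $-\mathrm{Im}\,M\,\hat e$. As operators in their own pair variables, $\tilde K_1$ and $\tilde K_2$ no longer depend on $\mathrm{Im}\,M$. The approximants used in (P3) restrict $(k_2,k_3)$ and $(k_1,k_3)$, respectively, to bounded sets. Their product therefore vanishes at large $|\mathrm{Im}\,M|$.

(d) Let $v=ab$ and $c=(s_2-s_3)/2$. Then

$$
\tilde K_1-\tilde K_{1,N}=(E_2E_3)^{-1/2}\,\big(e^{cx_4}a\big)\,(1-\Pi_N)\,\big(b\,e^{-cx_4}\big)\,g .
$$

The function $e^{cx_4}a$ is bounded. By (P1), the operator $(be^{-cx_4})g$ lies in $\mathfrak B_1$, and it depends continuously on $M$ and $s$. Statement (P2) gives the claim for the Gaussian interaction, and for the general interaction at fixed $R$. The error from the cutoff tends to zero by (a) and (B). A diagonal choice of $R(N)$ over an increasing sequence of compact sets of $(M,s)$ completes the proof. ∎
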